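\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage{hyperref}

\newcommand{\define}{\textbf}
\renewcommand{\setminus}{\smallsetminus}
\renewcommand{\phi}{\varphi}
\renewcommand{\L}{\mathbb{L}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\tri}{\triangle}
\newcommand{\ptr}{\psi^{\mathrm{trop}}}
\newcommand{\gen}{\mathrm{gen}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\init}{in}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Trop}{Trop}
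\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Tb}{Tb}
\DeclareMathOperator{\CC}{CC}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{ntheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Singular initial degenerations]{Singular Initial Degenerations and the Motivic Nearby Fiber}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{14T20 (primary), 14D07, 32S60 (secondary)}
\keywords{tropical geometry, nearby cycles, Hodge theory, generic vanishing}

\begin{abstract}
Katz and Stapledon computed the motivic nearby fiber of a sch\"on subvariety of a torus from its initial degenerations. We determine when their formula remains valid for tropical compactifications that are regularly embedded with nef normal bundle. This class contains all sch\"on varieties and all hypersurfaces, with arbitrary singularities. The formula gives the limit Hodge-Deligne polynomials of all toric strata if and only if it gives their Euler characteristics. If no component is invariant under a subtorus, a single non-negative integer decides this. If the general fiber is transverse to the torus orbits, the same condition is equivalent to the formula in the Grothendieck ring, and to sch\"onness. Both equivalences fail without nefness.
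\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{s:intro}

Let $\O$ be the ring of convergent power series in $t$, with fraction field $\K$, and let $X^\circ$ be a closed subscheme of $(\K^*)^n$ of pure dimension $d<n$. We view $X^\circ$ as a family over a small punctured disk, with general fiber $X^\circ_{\gen}$. Its \define{motivic nearby fiber} $\psi(X^\circ)\in K_0(\Var_\C)$ goes back to Denef and Loeser \cite{DL}. The Hodge-Deligne map $E$ sends this class to the Hodge-Deligne polynomial of the limit mixed Hodge structure, and the Euler characteristic $e$ sends it to $e(X^\circ_{\gen})$. We ask when these invariants can be read from the initial degenerations $\init_w X^\circ$.

Fix a tropical compactification of $X^\circ$, given by a polyhedral subdivision $\Sigma$ of $\R^n$ with recession fan $\tri$. The compactified family $X$ is the union of its intersections $X^\circ_\tau$, $\tau\in\tri$, with the torus orbits. For $w$ in the relative interior of a cell $F$, write $\init_w X^\circ\cong X^\circ_F\times(\C^*)^{\dim F}$. With $\L=[\A^1]$, set
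\[
\ptr(X^\circ)=\sum_{F\text{ bounded}}[X_F^\circ](1-\L)^{\dim F},
\qquad
\psi_{(X^\circ,\tri)}=\sum_{\tau\in\tri}\ptr(X^\circ_\tau).
\]
The second class is the \define{tropical motivic nearby fiber} of Katz and Stapledon. Their main theorem \cite[Theorem~5.1]{KS1} says that $\psi_{(X^\circ,\tri)}=\psi(X)$ if $\tri$ is unimodular and $X^\circ$ is \define{sch\"on}, meaning that all its initial degenerations are smooth. They later proved that $\ptr(X^\circ_\tau)=\psi(X^\circ_\tau)$ for each stratum of a sch\"on variety, for any $\tri$ \cite[Theorem~1.2]{KS2}. The first problem in \cite[Section~8]{KS1} asks what the invariant and its Euler characteristic mean when $X^\circ$ is not sch\"on.

We measure the failure of the formula by the \define{defect}
\[
\delta(X^\circ)=(-1)^d\Big(e(X^\circ_{\gen})-\sum_{v\text{ vertex of }\Sigma}e(X_v^\circ)\Big).
\]
Both invariants have interpretations that need no hypothesis. The class $\ptr(X^\circ)$ is the motivic volume of a tube around $X^\circ$ (Proposition~\ref{p:volume}). The defect is the total Euler characteristic of the vanishing cycles of all initial degenerations, and it is non-negative if these are local complete intersections (Theorem~\ref{t:defect}).

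In the latter case the tropical compactification is regularly embedded in its toric scheme. We call $X^\circ$ \define{nef} if, in addition, the normal bundle is nef on the central fiber. Sch\"on varieties are nef. So are all hypersurfaces, and all complete intersections whose equations have initial forms that meet properly for every $w$ (Lemma~\ref{l:examples}). The following is our main result.

\begin{ntheorem}[Theorems~\ref{t:main} and~\ref{t:schon}]
Let $X^\circ$ be nef. The following are equivalent:
\begin{enumerate}
\item $\delta(X^\circ_\tau)=0$ for all $\tau\in\tri$;
\item $E(\ptr(X^\circ_\tau))=E(\psi(X^\circ_\tau))$ for all $\tau\in\tri$.
\end{enumerate}
If no irreducible component of $X^\circ_{\gen}$ is invariant under a subtorus of positive dimension, they are equivalent to the single equation $\delta(X^\circ)=0$. If every $X^\circ_\tau$ is smooth over $\K$, then \textup{(1)} and \textup{(2)} are also equivalent to each of:
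\begin{enumerate}
\setcounter{enumi}{2}
\item $\ptr(X^\circ_\tau)=\psi(X^\circ_\tau)$ in $K_0(\Var_\C)$ for all $\tau\in\tri$;
\item $X^\circ$ is sch\"on.
\end{enumerate}
\end{ntheorem}

Summing over $\tau$ extends the formula of \cite{KS1} for the limit Hodge-Deligne polynomial of $X$ to families whose general fiber and initial degenerations may be singular or non-reduced. The statement is not a local one, since the vanishing cycles need not be zero when the defect is (Example~\ref{e:lines}).

One would like such a theorem for every $X^\circ$, but that is false. Example~\ref{e:surface} is a surface with smooth strata and normal crossings initial degenerations that satisfies (1) but not (2). Example~\ref{e:curve} satisfies (3) but not (4), and in Example~\ref{e:negative} the defect is negative. One question is left open: for nef $X^\circ$ with singular strata, we do not know whether (1) implies (3).

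The proof compares the cohomology of the tube with that of $X^\circ_{\gen}$, with coefficients in all rank one local systems on the torus at once. Nefness yields a Lefschetz theorem (Theorem~\ref{t:lefschetz}), which bounds from below the degrees in which the two differ. Generic vanishing bounds these degrees from above. When the defects vanish, the acyclicity lemma leaves no room between the two bounds.

The closest earlier results are the following. Nicaise, Payne and Schroeter \cite{NPS} reproved the sch\"on formula with the motivic volume of Hrushovski and Kazhdan \cite{HK}, and Bultot and Nicaise \cite{BN} treated log smooth models. Nicaise and Payne \cite{NP} expressed the volume of any semi-algebraic set through the volumes of the fibers of tropicalization. Proposition~\ref{p:volume} is a direct consequence, but their theorem does not compare those volumes with singular initial degenerations. For hypersurfaces with non-degenerate general fiber, the equivalence of $\delta(X^\circ)=0$ with (4) follows from Esterov's description of the Euler discriminant \cite{Esterov}. The drop of the Euler characteristic in families of very affine varieties is studied further in \cite{TW,Matsubara}. Sorting critical points by their valuations, as in Theorem~\ref{t:defect}, is an idea used in \cite{ABF}. Our use of commutative algebra on the character variety is modeled on \cite{GL,BSS,LMW}. The affine bundle in Section~\ref{s:lefschetz} is taken from the proof of Sommese's Lefschetz theorem in \cite[Section~7.1]{Lazarsfeld}.

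\medskip
\noindent
{\it Notation and conventions.}
$T$ is an $n$-dimensional complex torus with character lattice $M$ and cocharacter lattice $N$. We replace $t$ by a root whenever convenient; this rescales $N_\R$ and changes none of our invariants. General fibers are taken as close to the origin as needed. Classes in $K_0(\Var_\C)$ ignore nilpotents. We write $\Psi$ for the unshifted nearby cycle functor of $t$, and $L_Y$ for the extension by zero of a local system $L$ from a locally closed set $Y$. For constructible and perverse sheaves we refer to \cite{BBD,Dimca}.

\section{Tropical compactifications}\label{s:tropical}

In this section we fix notation for tropical compactifications and introduce nef subschemes.

For $w\in N_\Q$, let $\X_w$ be the closure of $t^{-w}X^\circ$ in $T_\O$. Its central fiber is $\init_wX^\circ$. A \define{subdivision} $\Sigma$ is a finite subdivision of $N_\R$ into pointed rational polyhedra, whose vertices we may take to lie in $N$. It defines a proper toric scheme $\P$ over $\O$. The orbits of the central fiber $\P_0$ are the tori $U_F=T/T_F$ for $F\in\Sigma$, where $T_F$ is the subtorus parallel to $F$. The orbits of the generic fiber are the tori $U_\tau$ for $\tau$ in the recession fan $\tri$. We denote the recession cone of $F$ by $\tau_F$.

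Let $\X$ be the closure of $X^\circ$ in $\P$, with generic fiber $X$ and central fiber $X_0$. Set $X_F^\circ=\X\cap U_F$ and $X^\circ_\tau=\X\cap U_\tau$. We call $\Sigma$ \define{adapted} to $X^\circ$ if the multiplication map $\mu:T\times\X\to\P$ is flat. Discarding the cells outside $\Trop(X^\circ)$ then gives a tropical pair in the sense of \cite{KS1}. We always assume that $\Sigma$ is adapted, and we use the following standard facts \cite{Tevelev,LQ,Gubler}; see also \cite[Section~2]{KS2}.

\begin{enumerate}[({T}1)]
\item Adapted subdivisions exist. A refinement of an adapted subdivision is adapted, and the new closure of $X^\circ$ is the preimage of $\X$. Each new stratum of the generic fiber is the product of an old one with a torus.
\item For $w$ in the relative interior $\Int F$, the scheme $\init_wX^\circ$ is the preimage of $X^\circ_F$ in $T$; we denote it by $\init_FX^\circ$. The fibers of $\mu$ over $U_F$ are isomorphic to it. For small $\epsilon>0$, we have $\init_{w'}(\init_wX^\circ)_\K=\init_{w+\epsilon w'}X^\circ$.
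\item The closure $\P_\tau$ of $U_\tau$ is the toric scheme of a subdivision adapted to $X^\circ_\tau$, and the closure of $X^\circ_\tau$ is $\X\cap\P_\tau$. The cells of this subdivision correspond to the $F$ with $\tau\subseteq\tau_F$, and its bounded cells to those with $\tau=\tau_F$.
\end{enumerate}

Refining by a hyperplane arrangement makes $\P$ projective. By \cite{KKMS} (see also \cite[Proposition~2.3]{HelmKatz}), there is also a \define{semi-stable} refinement, for which $\P$ is regular and $\P_0$ is reduced.

We say that $X^\circ$ is \define{tropically lci} if all its initial degenerations are local complete intersections. Through $\mu$, the scheme $T\times\X$ is a flat family of subschemes of $T$ over $\P$. If $X^\circ$ is tropically lci, its fibers over $\P_0$ are regularly embedded. So $\X\subset\P$ is a regular embedding along $X_0$, and hence everywhere by properness. Let $\cN$ be its normal bundle.

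\begin{definition}\label{d:nef}
The subscheme $X^\circ$ is \define{nef} if it is tropically lci and $\cN|_{X_0}$ is a nef vector bundle.
\end{definition}

Since $\mu$ is flat, the formation of $\cN$ commutes with refinement and with restriction to $\P_\tau$. Hence nefness does not depend on $\Sigma$, and it passes to each $X^\circ_\tau$, which is empty or of pure dimension $d-\dim\tau$.

\begin{lemma}\label{l:examples}
Sch\"on subvarieties and hypersurfaces are nef. Suppose that $X_1^\circ$ and $X_2^\circ$ are tropically lci, and that $\init_wX_1^\circ$ and $\init_wX_2^\circ$ meet properly for every $w$. Then $X_1^\circ\cap X_2^\circ$ is tropically lci, with initial degenerations $\init_wX_1^\circ\cap\init_wX_2^\circ$. It is nef if $X_1^\circ$ and $X_2^\circ$ are.
\end{lemma}

\begin{proof}
If $X^\circ$ is sch\"on, then $\mu$ is smooth, so the invariant vector fields of $T$ generate $\cN$.

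For a hypersurface $\sum\alpha_ux^u=0$, choose $\Sigma$ so that the function $\min_u(\ord\alpha_u+\langle u,w\rangle)$ is affine on each cell. The terms $\alpha_ux^u$ then generate an invertible sheaf on $\P$, and $\X$ is the zero scheme of their sum. So $\cN$ is again globally generated.

For the last assertions, choose $\Sigma$ adapted to both subschemes. Local equations of $T\times\X_1$ and $T\times\X_2$ together form a regular sequence on the fibers over $\P_0$. Hence $T\times(\X_1\cap\X_2)$ is flat over $\P$ along these fibers, and so everywhere by equivariance and properness. Flatness forces $\X_1\cap\X_2$ to be the closure of $X_1^\circ\cap X_2^\circ$. Its normal bundle is the restriction of $\cN_1\oplus\cN_2$.
\end{proof}

An \define{invariant component} of $X^\circ$ is a geometric irreducible component that is invariant under a subtorus of positive dimension. We call $X^\circ$ \define{algebraic} if it is defined over the subfield of $\K$ of elements algebraic over $\C(t)$. It then spreads out to a family over an algebraic curve.

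\begin{lemma}\label{l:algebraic}
There is an algebraic subscheme of $T_\K$ to which $\Sigma$ is adapted, with the same central fiber $X_0\subset\P_0$ and the same classes $\psi(X^\circ_\tau)$ as $X^\circ$. If $X^\circ$ has smooth strata, or has no invariant component, this can be preserved.
\end{lemma}

\begin{proof}
By resolution and semi-stable reduction, finitely many scissor relations express each $[X^\circ_\tau]$ through generic fibers of proper, strictly semi-stable $\O$-schemes. Their central fibers determine $\psi(X^\circ_\tau)$. These data, together with $\X$ and the flatness of $\mu$, descend to a finitely generated $\C[t]$-subalgebra $A\subset\O$. Every non-zero element of $\O$ is a unit times a power of $t$. So after enlarging $A$, a given constructible property of the generic fiber holds over all of $\Spec A[1/t]$. Smoothness is constructible. So is the absence of invariant components, which says that $\dim(X^\circ\cap gX^\circ)=d$ for only finitely many $g$ in the torus. By Artin approximation \cite{Artin}, there is a $\C[t]$-algebra map from $A$ to the ring of algebraic power series that agrees with the inclusion modulo $t$. Pull everything back along this map.
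\end{proof}

The defects, the properties of being tropically lci or nef, and conditions (1)--(4) of the introduction depend only on $X_0\subset\P_0$ and the classes $\psi(X^\circ_\tau)$. So we may and do assume that $X^\circ$ is algebraic in every statement and argument involving constructible sheaves.

\section{The Tube and Its Cohomology}\label{s:tube}

In this section we interpret $\ptr(X^\circ)$ for arbitrary $X^\circ$, first as a volume and then through a mixed Hodge structure.

Let $\chi'$ be the additive function on Boolean combinations of polyhedra that equals $1$ on every non-empty closed polyhedron. For a cell $F$, we have $\chi'(\Int F)=(-1)^{\dim F}$ if $F$ is bounded, and $\chi'(\Int F)=0$ otherwise. By (T2),
\begin{equation}\label{e:integral}
\ptr(X^\circ)=\int_{N_\Q}[\init_wX^\circ]\,d\chi',
\qquad
e(\ptr(X^\circ))=\sum_{w\in N_\Q}e(\init_wX^\circ).
\end{equation}
In particular, $\ptr(X^\circ)$ and $\delta(X^\circ)$ do not depend on $\Sigma$. By (T3), the class $\psi_{(X^\circ,\tri)}$ of the introduction equals $\sum_F[X_F^\circ](1-\L)^{\dim F-\dim\tau_F}$, which is its definition in \cite{KS1}.

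The \define{tube} of $X^\circ$ is the set of Puiseux series points $x$ of $T$ such that $t^{-w}x$ reduces to a point of $\init_wX^\circ$, where $w$ is the valuation of $x$. It contains the points of $X^\circ$, and it is semi-algebraic, since it consists of the points of the torus that specialize into $X_0$.

\begin{proposition}\label{p:volume}
The motivic volume of the tube is $\ptr(X^\circ)$.
\end{proposition}

\begin{proof}
By the Fubini theorem of \cite{NP}, the volume of a semi-algebraic subset $S$ of the torus is $\int\Vol(S_w)\,d\chi'$, where $S_w$ is the part of valuation $w$. In a smooth model, the points reducing into a subvariety $C$ have volume $[C]$ \cite[Section~2.6]{NP}. For the tube this gives $\Vol(S_w)=[\init_wX^\circ]$, and \eqref{e:integral} applies.
\end{proof}

For a local system $L$ on $T$, pulled back to $T_\K$, define
\[
\Tb(X^\circ,L)=R\Gamma(X_0,\Psi L_{T_\K}),
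\qquad
V(X^\circ,L)=R\Gamma(X_0,\Psi L_{T_\K\setminus X^\circ}).
\]
The first complex plays the role of the compactly supported cohomology of the tube. Since $\X$ is proper, there is a distinguished triangle
\begin{equation}\label{e:triangle}
V(X^\circ,L)\longrightarrow\Tb(X^\circ,L)\longrightarrow R\Gamma_c(X^\circ_{\gen},L)\xrightarrow{+1}.
\end{equation}
It does not depend on $\Sigma$, by (T1) and proper base change. It is contravariant for closed inclusions.

We need two standard properties of nearby cycles. Let $Z$ be a manifold over the disk, and let $D=Z_0\cup H$ be a simple normal crossings divisor, where $Z_0$ is the central fiber and $H$ is horizontal. Let $L$ be a local system on $Z\setminus D$, extended by zero.

\begin{enumerate}[({N}1)]
\item $\Psi L$ vanishes along $H$.
\item Let $D_i$ be a component of $Z_0$, and let $D_i^\circ\subseteq D_i$ be the complement of the other components of $D$. Then $\Psi L$ is a local system on $D_i^\circ$, and on $D_i\setminus H$ it is the derived direct image of this local system.
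\end{enumerate}

Indeed, a Milnor fiber is the product of $\{z_1^{a_1}\cdots z_r^{a_r}=\epsilon\}$ with a polydisk. Property (N1) holds because a local system on a punctured disk, extended by zero, has no cohomology on the disk. Property (N2) holds because the stalks of both complexes compute the cohomology of $L$ on $\{\theta\in(S^1)^r\mid\theta_1^{a_1}\cdots\theta_r^{a_r}=1\}$.

\begin{lemma}\label{l:filtration}
Let $\Sigma$ be semi-stable, let $B\subseteq X_0$ be locally closed, and let $B_F\subseteq\init_FX^\circ$ be the preimage of $B\cap U_F$ in $T$. Then $R\Gamma_c(B,\Psi L_{T_\K})$ has a finite filtration with graded pieces $R\Gamma_c(B_F,L)[\dim F]$, for $F$ bounded.
\end{lemma}

\begin{proof}
Stratify $B$ by the orbits. Unbounded cells contribute nothing, by (N1). If $F$ is bounded of dimension $r$, then $U_F$ has a neighborhood $U_F\times\A^{r+1}$ on which $t=z_0\cdots z_r$. So the restriction of $\Psi L_{T_\K}$ to $U_F$ is $Rp_*L$, where $p:T\to U_F$ is the projection. The fibers of $p$ are $(S^1)^r\times\R^r$, so $Rp_*L\cong Rp_!L[r]$.
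\end{proof}

\begin{proposition}\label{p:hodge}
The map $H^*\Tb(X^\circ,\Q)\to H_c^*(X^\circ_{\gen},\Q)$ is a morphism of mixed Hodge structures, with the limit structure on the target. The Hodge-Deligne polynomials of source and target are $E(\ptr(X^\circ))$ and $E(\psi(X^\circ))$.
\end{proposition}

\begin{proof}
All the functors defining \eqref{e:triangle} lift to mixed Hodge modules \cite{Saito}. For the target, see \cite[Proposition~3.17]{GLM} or \cite[Section~3]{KS2}. For the source, take $\Sigma$ semi-stable. For $F$ bounded, the cohomology sheaves of $\Psi\Q_{T_\K}$ on $U_F$ are the constant sheaves $\bigwedge^b\Q(-1)^{\dim F}$. So $F$ contributes $E(X_F^\circ)(1-uv)^{\dim F}$.
\end{proof}

\section{Local Systems on Tori and the Defect}\label{s:tori}

In this section we derive two estimates from generic vanishing, and we interpret the defect.

Let $\widehat T=\Spec\C[N]$ be the torus of rank one local systems on $T$. Its subtori are the $\widehat{T/S}$, for subtori $S\subseteq T$. For an $n$-cycle $\Lambda$ on $T^*T=T\times M_\C$, let $\deg\Lambda$ be the degree of its projection to $M_\C$. We use the following theorems about an algebraically constructible complex $\cG$ on $T$.

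\begin{enumerate}[({G}1)]
\item If $\cG$ is perverse and $L\in\widehat T$ is general, then $H^m_c(T,\cG\otimes L)=0$ for $m\neq0$ \cite{GL,LMW}.
\item The set of $L\in\widehat T$ with $H^m_c(T,\cG\otimes L)\ne0$ is a finite union of translates of subtori. This is the Verdier dual of the theorem on hypercohomology jump loci in \cite{BW}; see also \cite{GL}.
\item We have $\chi(T,\cG)=\deg\CC(\cG)$, where the characteristic cycle is normalized to be effective for perverse sheaves \cite{FK}. In particular, $\chi(T,\cG)\geq0$ if $\cG$ is perverse.
\end{enumerate}

\begin{lemma}\label{l:upper}
Let $Y\subseteq T$ be locally closed of dimension at most $d$. Let $W\subseteq\widehat T$ be closed and irreducible of codimension $k$, and let $L\in W$ be general. Then $H_c^m(Y,L)=0$ for $m>d+k$. If $H_c^{d+k}(Y,L)\ne0$, then $W$ is a translate of $\widehat{T/S}$ for a $k$-dimensional subtorus $S$, and $\overline Y$ has an $S$-invariant component of dimension $d$.
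\end{lemma}

\begin{proof}
Suppose that $H_c^m(Y,L)\neq0$ for general $L\in W$, with $m\geq d+k$. By (G2), this group is non-zero on all of a translate $L_0\cdot\widehat{T/S}$ containing $W$. Note that $\dim S\le k$. Let $p:Y\to T/S$ be the projection, and let $r$ be the dimension of
\[
Y\times_{T/S}Y=\{(y,s)\in Y\times S\mid sy\in Y\}.
\]
The sheaf $R^bp_!L_0$ is supported where the fibers have dimension at least $b/2$, and this locus has dimension at most $r-b$. So $Rp_!L_0$ lies in perverse degrees at most $r$, and (G1) on $T/S$ gives $m\le r$. Thus
\[
d+k\le m\le r\le d+\dim S\le d+k.
\]
Hence $m=d+k$ and $W=L_0\cdot\widehat{T/S}$. Finally, $r=d+\dim S$ implies that $S\cdot Y_1\subseteq\overline Y$ for some $d$-dimensional component $Y_1$ of $\overline Y$. Then $S\cdot Y_1=Y_1$.
\end{proof}

\begin{lemma}\label{l:acyclic}
Let $C$ be a perfect complex of $\C[N]$-modules, with derived fibers $C(L)$ for $L\in\widehat T$. Suppose that $H^mC(L)=0$ for all $L$ and all $m<a$. Let $W$ be a component of codimension $k$ of $\{L\mid C(L)\neq0\}$. Then there is an $m\ge a+k$ such that $H^mC(L)\ne0$ for all $L\in W$.
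\end{lemma}

\begin{proof}
Localize at the generic point of $W$, and represent $C$ by a minimal free complex over this regular local ring of dimension $k$. If its term of degree $m$ is non-zero, then $H^mC(L)\ne0$ on $W$ by semicontinuity. So the complex lies in degrees at least $a$. Its cohomology is non-zero and of finite length. By the acyclicity lemma \cite[Lemme~1.8]{PS} and the Auslander-Buchsbaum formula, such a complex has length at least the depth of the ring, which is $k$.
\end{proof}

Let $\phi_w$ be the cone of the map $\C_{\init_wX^\circ}[d]\to\Psi\C_{\X_w}[d]$. This is the complex of vanishing cycles of $\X_w$.

\begin{theorem}\label{t:defect}
We have $\delta(X^\circ)=\sum_{w\in N_\Q}\chi(T,\phi_w)$, and only finitely many terms are non-zero. If $X^\circ$ is tropically lci, every term is non-negative.
\end{theorem}

\begin{proof}
By \eqref{e:integral}, the first statement amounts to
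\[
e(X^\circ_{\gen})=\sum_w\chi(T,\Psi\C_{\X_w}).
\]
Let $\Lambda$ be the cycle on $(T^*T)_\K$ whose general fiber is $\CC(\C_{X^\circ_{\gen}})$. The characteristic cycle of nearby cycles is the limit of the characteristic cycles on the fibers \cite{Sabbah,Ginsburg}. So $\CC(\Psi\C_{\X_w})$ is the specialization $\Lambda_w$ of $t^{-w}\Lambda$. By (G3), we must show that $\deg\Lambda=\sum_w\deg\Lambda_w$.

Let $\xi=(\xi_1,\dots,\xi_n)$ be linear coordinates on $M_\C$, and give $\K(\xi)$ the Gauss valuation, with residue field $\C(\xi)$. The generic fiber of $\Lambda$ over $M_\K$ is a zero-cycle of degree $\deg\Lambda$ on $T_{\K(\xi)}$. Closure commutes with localization, so its initial degeneration at $w$ is the generic fiber of $\Lambda_w$ over $M_\C$. Thus $\deg\Lambda_w$ counts, with multiplicity, the geometric points of this zero-cycle that have valuation $w$. Summing over $w$ proves the claim.

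If $\init_wX^\circ$ is a local complete intersection, then so is $\X_w$ near its central fiber. Then $\C_{\X_w}[d+1]$ is perverse, and hence so is $\phi_w$ \cite[Chapter~5]{Dimca}. Now apply (G3).
\end{proof}

\section{A Lefschetz Theorem for the Tube}\label{s:lefschetz}

In this section we bound from below the degrees in which $V(X^\circ,L)$ has cohomology. The positivity of $\cN$ enters only here. We start with a form of Artin vanishing with mixed supports.

\begin{lemma}\label{l:artin}
Let $Y$ be a smooth projective variety of dimension $r$, and let $\Theta$ be an ample $\Q$-divisor with simple normal crossings support. Let $D_+$ be the support of its positive part, and let $Y^\circ$ be the complement of its whole support. Let $L$ be a local system on $Y^\circ$, and $j:Y^\circ\to Y\setminus D_+$ the inclusion. Then
\[
H^m_c(Y\setminus D_+,Rj_*L)=0\quad\text{for }m<r.
\]
\end{lemma}

\begin{proof}
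We may assume that $\Theta$ is integral and very ample. Let $p:\Omega\to Y$ be the total space of $\O_Y(-\Theta)$. There is a proper map $\gamma$ from $\Omega$ to an affine space that is an embedding away from the zero section. The rational section with divisor $-\Theta$ gives a locally closed embedding $\iota:Y^\circ\to\Omega$ that avoids the zero section. Set $\cG=R\iota_*L$. Since $\gamma\iota$ is a locally closed embedding, $R\gamma_*\cG$ lies in perverse degrees at least $r$. Artin vanishing \cite[Section~4.1]{BBD} gives $H_c^m(\Omega,\cG)=0$ for $m<r$.

Over $Y\setminus D_+$ the section is regular, so there $Rp_!\cG=Rj_*L$. It remains to show that $R\Gamma_c(p^{-1}(y),\cG)=0$ for $y\in D_+$. In local coordinates at $y$, the section is $z^{-a}=z_1^{-a_1}\cdots z_b^{-a_b}$, where all $a_i$ are non-zero and at least one is positive. If all are positive, the closure of the section misses $p^{-1}(y)$, and we are done.

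Otherwise fix $R>0$, and consider the closed disk and the circle of radius $R$ in $p^{-1}(y)$. They have fundamental systems of neighborhoods in $\Omega$ whose preimages in $Y^\circ$ are
\[
\{\max|z_i|<\epsilon,\ |z^{-a}|<R+\epsilon\}
\quad\text{and}\quad
\{\max|z_i|<\epsilon,\ R-\epsilon<|z^{-a}|<R+\epsilon\}.
\]
Each is the product of $(S^1)^b$, a polydisk, and a non-empty convex set in the coordinates $\log|z_1|,\dots,\log|z_b|$. So the inclusion of the second in the first is a homotopy equivalence. Hence $\cG$ has no compactly supported cohomology on the open disk of radius $R$. Now let $R\to\infty$.
\end{proof}

\begin{theorem}\label{t:lefschetz}
Let $X^\circ$ be nef and $\P$ projective. Let $G$ be either $T$ or the affine toric variety of a ray of $\tri$, and let $L$ be a local system on $G$. Then
\[
H^m(X_0,\Psi L_{G_\K\setminus X})=0\quad\text{for }m\le d.
\]
In particular, $H^mV(X^\circ,L)=0$ for $m\le d$.
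\end{theorem}

\begin{proof}
The variety $U=G_\K\setminus X$ is smooth. Choose a sequence of blow-ups $\pi:Z\to\P$ with centers outside $U$, such that $Z$ is regular, $D=Z\setminus U$ is a simple normal crossings divisor, and the scheme $\Xi=\pi^{-1}(\X)$ is a Cartier divisor. Let $H$ be the horizontal part of $D$, and let $D_1,\dots,D_s$ be the components of the central fiber $Z_0$.

We first order these components. There is an effective, relatively ample toric divisor on $\P$ with support exactly $\P\setminus G_\K$. To obtain one, take any ample toric divisor, translate a multiple of its polytope so that the origin lies in the relative interior of the face corresponding to $G$, and add a large multiple of $\P_0$. Add a large multiple of its pullback to a $\pi$-ample divisor supported on $D$. The result is a relatively ample divisor $A$, supported on $D$, with positive coefficient on each component of $D$ that is not in $\Xi$. For a small rational $\epsilon>0$, set
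\[
\Theta=\Xi+\epsilon A,\qquad\lambda_i=\ord_{D_i}\Theta/\ord_{D_i}t.
\]
All components of $D$ have positive coefficient in $\Theta$. Moreover, $\lambda_i>\lambda_j$ whenever $D_i$ lies in $\Xi$ and $D_j$ does not. Perturbing $A$ as a $\Q$-divisor and renumbering, we may assume that $\lambda_1>\dots>\lambda_s$. The vertical components of $\Xi$ are then $D_1,\dots,D_l$, for some $l$.

By proper base change and (N1), the cohomology in the statement is that of $\Psi L_U$ on $D_1\cup\dots\cup D_l$. So it is enough to show that, for $i\le l$,
\begin{equation}\label{e:piece}
H^m_c\big(D_i\setminus(H\cup D_1\cup\dots\cup D_{i-1}),\,\Psi L_U\big)=0\quad\text{for }m\le d.
\end{equation}
The divisor $\Theta-\lambda_iZ_0$ does not contain $D_i$. Its coefficients are positive on $H$ and on $D_j$ for $j<i$, and negative on $D_j$ for $j>i$. Let $\Theta_i$ be its restriction to $D_i$, and let $D_+$ be the support of the positive part of $\Theta_i$. By (N2), the group in \eqref{e:piece} is $H^m_c(D_i\setminus D_+,Rj_*L_i)$, for a local system $L_i$ on $D_i^\circ$.

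Let $c=n-d$. Since $D_i$ lies in $\Xi$, it maps to $X_0$, and there is a surjection $\pi^*\cN^\vee\to\O_{D_i}(-\Xi)$. Let $q:Y\to D_i$ be the bundle of lines in $\pi^*\cN^\vee$, so that $\dim Y=n+c-1$. The lines in the kernel of the surjection form a divisor $J$, which is empty if $c=1$. Its class is $\O_Y(1)-q^*\Xi$. As $Z_0$ is principal,
\[
J+q^*\Theta_i\sim_\Q\O_Y(1)+\epsilon q^*A.
\]
The bundle $\O_Y(1)$ is $q$-ample, and it is nef because $\cN|_{X_0}$ is nef. So this class is ample. By Lemma~\ref{l:artin} and smooth base change,
\[
H_c^m\big(Y\setminus(J\cup q^{-1}D_+),\,q^*Rj_*L_i\big)=0\quad\text{for }m<n+c-1.
\]
Now $Y\setminus J$ is an $\A^{c-1}$-bundle over $D_i$, which shifts compactly supported cohomology by $2(c-1)$. Hence the group in \eqref{e:piece} vanishes for $m<n+c-1-2(c-1)=d+1$.
\end{proof}

\section{Limit Hodge Structures of Nef Subschemes}\label{s:main}

In this section we prove that the Euler characteristic formula implies the formula for Hodge-Deligne polynomials.

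\begin{definition}
The subscheme $X^\circ$ is \define{tight} if $V(X^\circ,L)=0$ for every $L\in\widehat T$.
\end{definition}

Apply $V(X^\circ,-)$ to the universal local system on $T$, whose stalks are free $\C[N]$-modules of rank one. By constructibility, the result is a perfect complex of $\C[N]$-modules, with derived fibers $V(X^\circ,L)$. It is zero exactly when $X^\circ$ is tight. The Euler characteristic of $V(X^\circ,L)$ is independent of $L$, and by Proposition~\ref{p:hodge} it equals $(-1)^{d+1}\delta(X^\circ)$.

Let $W\subseteq\widehat T$ be irreducible of codimension $k$, and let $L\in W$ be general. For semi-stable $\Sigma$ and locally closed $B\subseteq X_0$, Lemmas~\ref{l:filtration} and~\ref{l:upper} give
\begin{equation}\label{e:upper}
H^m_c(B,\Psi L_{T_\K})=0\quad\text{and}\quad H^m_c(X^\circ_{\gen},L)=0\qquad\text{for }m>d+k.
\end{equation}
Taking $B=X_0$ in \eqref{e:upper} and using \eqref{e:triangle}, we see that $H^mV(X^\circ,L)=0$ for $m>d+k+1$, and that $H^{d+k+1}V(X^\circ,L)$ is the cokernel of
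\begin{equation}\label{e:top}
H^{d+k}\Tb(X^\circ,L)\longrightarrow H^{d+k}_c(X^\circ_{\gen},L).
\end{equation}

\begin{lemma}\label{l:squeeze}
\begin{enumerate}[(a)]
\item If $H^mV(X^\circ,L)=0$ for all $L\in\widehat T$ and all $m\le d+1$, then $X^\circ$ is tight.
\item If $X^\circ$ is nef and $\delta(X^\circ)=0$, then $V(X^\circ,L)=0$ for general $L\in\widehat T$.
\item If $X^\circ$ is nef and $W$ is a component of codimension $k$ of $\{L\mid V(X^\circ,L)\neq0\}$, then \eqref{e:top} is not surjective for general $L\in W$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), a component of codimension $k$ of the non-vanishing locus would carry cohomology in a degree at least $d+k+2$, by Lemma~\ref{l:acyclic}. We have just seen that this is impossible. In (b), Theorem~\ref{t:lefschetz} and the case $k=0$ above show that $V(X^\circ,L)$ is concentrated in degree $d+1$ for general $L$. Its dimension is therefore $\delta(X^\circ)$. In (c), Theorem~\ref{t:lefschetz} and Lemma~\ref{l:acyclic} give cohomology in a degree at least $d+k+1$, and hence in degree exactly $d+k+1$.
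\end{proof}

\begin{proposition}\label{p:strata}
If $X^\circ$ is nef and tight, then every $X^\circ_\tau$ is tight.
\end{proposition}

\begin{proof}
By (T3) and induction on $\dim\tau$, we may assume that $\tau$ is a ray. It remains a ray after refinement, so we may also assume that $\P$ is projective. Let $G\cong\A^1\times U_\tau$ be the affine toric variety of $\tau$. Every rank one local system on $U_\tau$ extends to a local system $L$ on $G$. Decomposing $G$ into its two orbits gives a triangle
\[
V(X^\circ,L)\longrightarrow R\Gamma(X_0,\Psi L_{G_\K\setminus X})\longrightarrow V(X^\circ_\tau,L)\xrightarrow{+1}.
\]
The first term is zero. By Theorem~\ref{t:lefschetz}, $H^mV(X^\circ_\tau,L)=0$ for $m\le d$. Since $X^\circ_\tau$ is empty or of dimension $d-1$, Lemma~\ref{l:squeeze}(a) applies to it.
\end{proof}

\begin{theorem}\label{t:main}
Let $X^\circ$ be nef. The following are equivalent:
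\begin{enumerate}
\item $\delta(X^\circ_\tau)=0$ for all $\tau\in\tri$;
\item $E(\ptr(X^\circ_\tau))=E(\psi(X^\circ_\tau))$ for all $\tau\in\tri$.
\end{enumerate}
If $X^\circ$ has no invariant component, they are equivalent to $\delta(X^\circ)=0$. For algebraic $X^\circ$, they are equivalent to tightness.
\end{theorem}

\begin{proof}
We may assume that $X^\circ$ is algebraic, by Lemma~\ref{l:algebraic}. Tightness implies (2) by Propositions~\ref{p:strata} and~\ref{p:hodge}, and (2) implies (1) on setting $u=v=1$. So suppose that $\delta(X^\circ)=0$ and that $X^\circ$ is not tight. We show that $X^\circ$ has an invariant component and that (1) fails.

Let $W$ be a component of $\{L\mid V(X^\circ,L)\ne0\}$, of codimension $k$, and let $L\in W$ be general. By Lemma~\ref{l:squeeze}, $k\geq1$ and \eqref{e:top} is not surjective. In particular, its target is non-zero. By Lemma~\ref{l:upper}, $W$ is a translate of $\widehat{T/S}$ with $\dim S=k$, and the reduced union $X'$ of the $S$-invariant components of $X^\circ$ is non-empty. This proves the first claim.

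For the second, refine $\Sigma$ so that it is semi-stable, adapted to $X'$, and such that some cone $\tau\in\tri$ spans the cocharacter space of $S$. By (T1), if (1) held before the refinement, it still holds. Consider the square
\[
\begin{array}{ccc}
H^{d+k}\Tb(X^\circ,L)&\longrightarrow&H_c^{d+k}(X^\circ_{\gen},L)\\
\downarrow&&\downarrow\\
H^{d+k}\Tb(X',L)&\longrightarrow&H_c^{d+k}(X'_{\gen},L).
\end{array}
\]
The left map is surjective, by \eqref{e:upper} with $B=X_0\setminus X_0'$. The right map is injective, by Lemma~\ref{l:upper} applied to $X^\circ_{\gen}\setminus X'_{\gen}$. Since the top map is not surjective, neither is the bottom one.

Choose a splitting $T=S\times T/S$. Then $X'=S\times Y$ with $\dim Y=d-k$, and $L=L_S\boxtimes L'$ with $L'$ general in $\widehat{T/S}$. Computing with a product subdivision, we see that \eqref{e:triangle} for $X'$ is the tensor product of $R\Gamma_c(S,L_S)$ with \eqref{e:triangle} for $Y$. The complex $R\Gamma_c(S,L_S)$ lies in degrees at most $2k$, and $R\Gamma_c(Y_{\gen},L')$ lies in degrees at most $d-k$ by Lemma~\ref{l:upper}. Hence
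\begin{equation}\label{e:Y}
H^{d-k}\Tb(Y,L')\longrightarrow H^{d-k}_c(Y_{\gen},L')
\end{equation}
is not surjective.

On the other hand, $U_\tau=(T/S)_\K$, and $Y$ is a closed subscheme of $X^\circ_\tau$. The restriction $H_c^{d-k}((X^\circ_\tau)_{\gen},L')\to H_c^{d-k}(Y_{\gen},L')$ is surjective, by Lemma~\ref{l:upper} applied to the complement. If $\delta(X^\circ_\tau)$ were zero, then $H^{d-k}\Tb(X^\circ_\tau,L')$ would surject onto $H_c^{d-k}(Y_{\gen},L')$, by Lemma~\ref{l:squeeze}(b). This map factors through \eqref{e:Y}, a contradiction. So (1) fails.
\end{proof}

Summing over the strata gives the formula of \cite[Corollary~5.2]{KS1} for these families.

\begin{corollary}\label{c:formula}
Under the equivalent conditions of Theorem~\ref{t:main}, the limit Hodge-Deligne polynomial of the compactified family $X$ is
\[
E(\psi(X))=\sum_{F\in\Sigma}E(X_F^\circ)(1-uv)^{\dim F-\dim\tau_F}.
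\]
\end{corollary}

\section{A Numerical Criterion for Sch\"onness}\label{s:schon}

In this section we treat families with smooth strata. We argue by induction on the dimension, cutting $X^\circ$ with translates of a subtorus.

Let $\cL=\exp_!\C$ be the universal local system on $\C^*$. The \define{rank} of a constructible complex on $\C^*$ is the Euler characteristic of its general stalk.

\begin{lemma}\label{l:rank}
Let $\cG$ be a constructible complex on $\C^*$. Then $R\Gamma_c(\C^*,\cG\otimes\cL)$ has finite-dimensional cohomology if and only if $\cG$ has locally constant cohomology sheaves. In that case its Euler characteristic is the rank of $\cG$.
\end{lemma}

\begin{proof}
The complex equals $R\Gamma_c(\C,\exp^*\cG)$. If $\cG$ is locally constant, this is a stalk of $\cG$ shifted by $2$. Conversely, if the cohomology is finite-dimensional, it is torsion over $\C[\Z]$, so $R\Gamma_c(\C^*,\cG\otimes L)=0$ for general $L$. By (G1), every perverse cohomology sheaf of $\cG$ has Euler characteristic zero. By (G3), its characteristic cycle is a multiple of the zero section, so it is locally constant.
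\end{proof}

\begin{proposition}\label{p:bounded}
Let $X^\circ$ be algebraic, smooth and nef, with $\delta(X^\circ)=0$. If $\init_wX^\circ$ is smooth for all $w$ outside a bounded set, then $X^\circ$ is sch\"on.
\end{proposition}

\begin{proof}
It suffices to show that each $\init_wX^\circ$ has finitely many singular points. Indeed, $\X_w$ is then a smoothing of isolated complete intersection singularities, and $\chi(T,\phi_w)$ is the sum of their Milnor numbers. The Milnor number of a singular point is positive: it is one less than the length if $d=0$, and at least the Tjurina number if $d>0$ \cite{LS}. So Theorem~\ref{t:defect} shows that there are no singular points. This settles the case $d=0$, and we proceed by induction on $d$.

Fix a primitive $u\in M$, regarded also as a linear function on $N_\R$. Let $g=x^u$, and let $a\in\C^*$ be general. For $b\in\Q$, set
\[
Y_b=X^\circ\cap\{g=at^b\}.
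\]
There are only finitely many distinct initial degenerations of $X^\circ$, so each of them meets $\{g=a\}$ properly. By Lemma~\ref{l:examples}, $Y_b$ is nef, and its initial degenerations are $\init_wX^\circ\cap\{g=a\}$ for $u(w)=b$. By generic smoothness, these are smooth whenever $\init_wX^\circ$ is. Away from a finite set of \emph{special values} in $\overline\K^*$, the map $g$ is smooth on $X^\circ$ and the complex $\cQ=Rg_!\C_{X^\circ}$ is locally constant, say of rank $e'$. Since $a$ is general, no $at^b$ is special. So every $Y_b$ is smooth, and its general fiber has Euler characteristic $e'$. Set
\[
\eta(w)=e(\init_wX^\circ\cap\{g=a\}),\qquad h(b)=\sum_{u(w)=b}\eta(w),
\]
and
\[
\kappa(b)=\delta(Y_b)=(-1)^{d-1}(e'-h(b)).
\]
The function $\eta$ is supported on the vertices of $\Sigma$ and on the edges where $u$ is not constant, since elsewhere a positive-dimensional subtorus acts freely. Let $B\subset\Q$ be a finite set containing the values of $u$ at the vertices of $\Sigma$ and the valuations of the special values. Then $h$ and $\kappa$ are constant on each open interval $I$ of the complement of $B$. We show in three steps that $\kappa=0$.

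\emph{Step 1: $\kappa(b)=0$ for $|b|$ large.} For such $b$, the variety $Y_b$ is sch\"on, so all its vanishing cycles are zero.

\emph{Step 2: $\kappa(b\pm\epsilon)\geq\kappa(b)$ for small $\epsilon>0$.} Refine $\Sigma$ so that the hyperplane $\{u=b\}$ is a union of cells. For each vertex $v$ on it, consider
\[
Y_v^\pm=(\init_vX^\circ)_\K\cap\{g=at^{\pm1}\}.
\]
By (T2) and Lemma~\ref{l:examples}, this scheme is tropically lci, with initial degenerations $\init_{v+\epsilon w'}X^\circ\cap\{g=a\}$ for $u(w')=\pm1$. Its general fiber has Euler characteristic $\eta(v)$. So $(-1)^{d-1}\delta(Y_v^\pm)$ equals $\eta(v)$ minus the sum of $\eta$ over the edges leaving $v$ on which $\pm u$ increases. Summing over $v$ and using Theorem~\ref{t:defect}, we get
\[
\kappa(b\pm\epsilon)-\kappa(b)=\sum_v\delta(Y_v^\pm)\geq0.
\]

\emph{Step 3: $\int\kappa\,d\chi'=0$.} The strata $X^\circ_\tau$ with $\tau\neq0$ are sch\"on, by (T3), so they have defect zero. By Theorem~\ref{t:main}, $X^\circ$ is tight. Hence $V(X^\circ,g^*\cL)=0$.

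Let $\P'$ be the toric model of the projective line with vertex set $B$. Its central fiber consists of an orbit $O_b\cong\C^*$ for each $b\in B$, and a point $p_I$ for each interval $I$. Choose a semi-stable refinement of $\Sigma$ for which $g$ extends to a map $\P\to\P'$. Take the three complexes on $X_0$ that define \eqref{e:triangle} for $L=g^*\cL$, and push them forward to $\P_0'$. We obtain a triangle $\cV\to\cT\to\cH$ with $R\Gamma(\P'_0,\cV)=0$. Therefore
\begin{equation}\label{e:chain}
\bigoplus_{b\in B}R\Gamma_c(O_b,\cV)\cong\bigoplus_I\cV_{p_I}[-1].
\end{equation}

By Lemma~\ref{l:filtration}, the stalk $\cT_{p_I}$ has graded pieces $R\Gamma_c(\init_FX^\circ,g^*\cL)[\dim F]$, for the bounded $F$ with $u(\Int F)\subseteq I$. The interior of such an $F$ lies in the interior of a cell of the original subdivision on which $u$ is not constant. So $\init_FX^\circ$ is invariant under a subtorus on which $g$ is non-trivial, and $Rg_!\C_{\init_FX^\circ}$ is locally constant. By Lemma~\ref{l:rank}, $\cT_{p_I}$ is finite-dimensional, with Euler characteristic
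\[
\int_{u^{-1}(I)}\eta\,d\chi'=\chi'(I)h(I).
\]
Next, $\cH$ is the complex of nearby cycles of $\cQ\otimes\cL$, extended by zero, and no special value specializes to $p_I$. If $I$ is unbounded, then $\cH_{p_I}=0$ by (N1). If $I$ is bounded, then $\cH_{p_I}$ is the cohomology of $\cQ\otimes\cL$ on an annulus about the origin, which is a stalk of $\cQ$ shifted by $1$. In both cases its Euler characteristic is $\chi'(I)e'$. Thus $\cV_{p_I}$ is finite-dimensional, with Euler characteristic $\chi'(I)(h(I)-e')$.

The function $t^{-b}g$ is a unit above $O_b$. By the projection formula, $\cV|_{O_b}=\cG_b\otimes\cL$, where $\cG_b$ is defined in the same way with constant coefficients. Lemma~\ref{l:filtration}, applied to the fiber over $a\in O_b$, shows that $\cG_b$ has rank $h(b)-e'$. By \eqref{e:chain}, $R\Gamma_c(O_b,\cV)$ is finite-dimensional. So its Euler characteristic is $h(b)-e'$, by Lemma~\ref{l:rank}. Taking Euler characteristics in \eqref{e:chain} gives $\int(h-e')\,d\chi'=0$, as required.

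By Steps 1 and 3, for either sign,
\[
\sum_{b\in B}\big(\kappa(b)-\kappa(b\pm\epsilon)\big)=\int\kappa\,d\chi'=0.
\]
By Step 2, every term is zero. So $\kappa$ is constant, and hence zero. By induction, every $Y_b$ is sch\"on. A scheme is smooth along a smooth Cartier divisor, so the singular locus of each $\init_wX^\circ$ misses $\{g=a\}$ for general $a$. That is, $g$ takes finitely many values on this locus. Letting $u$ run through a basis of $M$ shows that the locus is finite.
\end{proof}

\begin{theorem}\label{t:schon}
Let $X^\circ$ be nef, and suppose that every $X^\circ_\tau$ is smooth over $\K$. Then the conditions of Theorem~\ref{t:main} are equivalent to each of the following:
\begin{enumerate}
\setcounter{enumi}{2}
\item $\ptr(X^\circ_\tau)=\psi(X^\circ_\tau)$ for all $\tau\in\tri$;
\item $X^\circ$ is sch\"on.
\end{enumerate}
\end{theorem}

\begin{proof}
The implication from (4) to (3) is the theorem of Katz and Stapledon \cite[Theorem~1.2]{KS2}, and (3) implies (1). Assume (1). We may take $X^\circ$ to be algebraic. By induction on $d$, the strata $X^\circ_\tau$ with $\tau\ne0$ are sch\"on. By (T3), $X^\circ_F$ is then smooth for every unbounded $F$, and Proposition~\ref{p:bounded} applies.
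\end{proof}

\begin{remark}
A sch\"on variety is nef and has smooth strata. So a subscheme of $T_\K$ is sch\"on if and only if it is nef and its strata are smooth of defect zero.
\end{remark}

\section{Hypersurfaces and Counterexamples}\label{s:examples}

In this section we specialize to hypersurfaces, and then show that the hypotheses of our theorems cannot be dropped.

Let $f\in\K[M]$ have an $n$-dimensional Newton polytope. The valuations of the coefficients subdivide this polytope. The maximal cells $Q$ correspond to the vertices of the tropical hypersurface, and we write $f_Q\in\C[M]$ for the associated initial forms. Lemma~\ref{l:examples} and Theorems~\ref{t:defect} and~\ref{t:main} give the following, with no condition on singularities.

\begin{corollary}\label{c:hypersurface}
Let $X^\circ=\{f=0\}$, and suppose that every irreducible factor of $f$ over $\overline\K$ has an $n$-dimensional Newton polytope. Then
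\[
(-1)^{n-1}e(X^\circ_{\gen})\ \geq\ (-1)^{n-1}\sum_Qe(\{f_Q=0\}).
\]
Equality holds if and only if $E(\ptr(X^\circ_\tau))=E(\psi(X^\circ_\tau))$ for every $\tau\in\tri$.
\end{corollary}

\begin{example}\label{e:lines}
Let $f=(y-1-x)((y-1)^2-t^2x^2)$, so that $e(X^\circ_{\gen})=-3$. The initial degenerations at the two vertices are defined by $(y-1-x)(y-1)^2$ and $(y-1)^2-x^2$. Their Euler characteristics are $-1$ and $-2$, so the defect is zero. Yet $\phi_w\neq0$ at the first vertex and along the bounded edge, where the initial degenerations are not reduced.
\end{example}

\begin{example}
The strata must be considered separately in (1)--(3). For the curve $x=(y-1)(y-1-t)$, we have $\psi(X^\circ)=\L-3$ and $\ptr(X^\circ)=\L-2$. The stratum $x=0$ consists of two points with the same reduction. The two errors cancel, so $\psi_{(X^\circ,\tri)}=\psi(X)$ although $\delta(X^\circ)=1$.
\end{example}

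The next two examples are tropically lci but not nef. They are built from the curve $C=\A^1_\K\setminus\{0,-1,-t\}$, embedded in $(\K^*)^3$ by
\[
(s,y,z)=(s,\,1+s,\,1+t/s).
\]
Up to a monomial change of coordinates this is a line, so it is sch\"on. Its tropicalization consists of the segment $[0,1]\times\{(0,0)\}$ and the four open rays $(0,r,0)$, $(-r,-r,0)$, $(1,0,r)$ and $(1+r,0,-r)$, where $r>0$.

\begin{example}\label{e:surface}
Embed $X^\circ=C\times C$ in $(\K^*)^5$ by $(x,y_1,z_1,y_2,z_2)$, where $x=s_1s_2$. Let $\Gamma$ be the segment $[0,2]\times\{0\}^4$.

Suppose that $w\in\Trop(X^\circ)\setminus\Gamma$. Then some pair $(y_i,z_i)$ has non-zero valuation, which determines the valuation of $s_i$. One of the relations $s_i=y_i-1$ and $t/s_i=z_i-1$ shows that the rescaled $s_i$ is a unit near the central fiber of $\X_w$. The same then holds for $x/s_i$. So $\init_wX^\circ$ is isomorphic to the initial degeneration of $C\times C\subset(\K^*)^6$ at the unique point above $w$, and it is smooth. In particular, the boundary strata of $X$ are sch\"on. These $w$ are parametrized by products of an open ray with an open cell of $\Trop(C)$, so they contribute zero to the integral in \eqref{e:integral}.

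Now let $w=(r,0,0,0,0)$ with $0\le r\le1$, and write $x=t^r\xi$. Then $\X_w$ is defined by
\[
(y_1-1)(y_2-1)=t^r\xi,\qquad z_1-1=t^{1-r}\frac{y_2-1}{\xi},\qquad z_2-1=t^{1-r}\frac{y_1-1}{\xi}.
\]
So $\init_wX^\circ$ has normal crossings. Its class is $(\L-2)^2$ for $r=0$, $(\L-1)(2\L-3)$ for $0<r<1$, and $2\L^2-7\L+7$ for $r=1$. The involution $s_i\mapsto t/s_i$ exchanges $r$ and $2-r$. Hence
\[
\ptr(X^\circ)=2(\L-2)^2-2(\L-1)(2\L-3)+(2\L^2-7\L+7)=9-5\L,
\]
while $\psi(X^\circ)=(\L-3)^2$. Both classes have Euler characteristic $4$. Thus (1) holds and (2) fails, although all strata are smooth and there is no invariant component.
\end{example}

\begin{example}\label{e:curve}
Embed $X^\circ=C$ in $(\K^*)^3$ by $(s^2,y,z)$. As above, the initial degenerations are smooth away from the segment $[0,2]\times\{0\}^2$. For $0\le r\le1$, the scheme $\X_{(r,0,0)}$ is defined by $(y-1)^2=t^r\xi$ and $z-1=t^{1-r}(y-1)/\xi$. So the initial degenerations over the open segment are double structures on $\C^*$, and
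\[
\ptr(X^\circ)=2(\L-2)-(\L-1)=\L-3=\psi(X^\circ).
\]
The strata are smooth and (3) holds, but $X^\circ$ is not sch\"on.
\end{example}

\begin{example}\label{e:negative}
Take two general lines $\ell_1,\ell_2$ in projective $3$-space through a point of $T$, and a general $\gamma\in T(\O)$ with $\gamma(0)=1$. Let $X^\circ=(\ell_1\cup\gamma\ell_2)\cap T_\K$. The lines are disjoint for $t\ne0$, so $e(X^\circ_{\gen})=-4$. They meet at $t=0$, so $e(\init_0X^\circ)=-5$. All other initial degenerations have Euler characteristic zero. Hence $\delta(X^\circ)=-1$, and the inequality in Theorem~\ref{t:defect} needs its hypothesis.
\end{example}

\section{Open problems}\label{s:open}

We end with two questions that our methods do not answer.

\begin{enumerate}
\item Let $X^\circ$ be nef, with singular strata of defect zero. Is $\ptr(X^\circ)=\psi(X^\circ)$ in $K_0(\Var_\C)$? Our argument gives an isomorphism of mixed Hodge structures, and does not lift to the Grothendieck ring. A first case to decide is that of a hypersurface whose initial degenerations have isolated singularities that deform with constant Milnor number.

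\item Can nefness of the normal bundle in Theorems~\ref{t:main} and~\ref{t:schon} be weakened to nefness of its determinant, the relative log canonical bundle of $\X$?
\end{enumerate}

\end{document}
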